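\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sm}{{\mathcal N}_+}
\newcommand{\z}{\zeta}
\renewcommand{\Re}{\operatorname{Re}}

\title{Aleksandrov's question \\ and Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\bigskip\par\noindent{\bf \S 1. Schwarz integrals and the size of boundary
values.}

\medskip\par\noindent
{\em How small must the boundary values of an analytic function $f$ in the
unit disc $\D$ be, in order to force a representation
\begin{equation*}
f(z)=\int_\T \frac{\z+z}{\z-z}\,d\mu(\z)
\tag{1.1}
\end{equation*}
with a finite real measure $\mu$ on the unit circle $\T$?}
We give short elementary proofs of two theorems of Sodin \cite{S} on this
problem.

Let $m$ be Lebesgue measure on $\T$ with total mass one, and let
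$\mathcal P[\,\cdot\,]$ denote the Poisson integral. We write $f(\z)$ for the
non-tangential limit of $f$ at $\z\in\T$, and put
$m_f(t)=m\{\z:\,|f(\z)|\ge t\}$. Every function of the form (1.1) has the
following properties (see \cite{CMR}).

\smallskip\par\noindent{\bf (i)} It lies in the Smirnov class $\Sm$. This
means that the limits $f(\z)$ exist a.e., that $\log^+|f|\in L^1(\T)$, and that
\begin{equation*}
\log|f(z)|\le \mathcal P\bigl[\log|f|\bigr](z)\,,\qquad z\in\D\,.
\tag{1.2}
\end{equation*}

\par\noindent{\bf (ii)} It obeys Kolmogorov's bound $\sup_{t>0}tm_f(t)<\infty$.

\smallskip\par\noindent{\bf (iii)} By the theorem of Hru\v s\v c\"ev and
Vinogradov \cite{HV}, $tm_f(t)\to\frac2\pi\|\mu_{\rm sing}\|$ as $t\to\infty$.

\smallskip\par\noindent{\bf (iv)} Its real part is integrable on $\T$, and
$f(0)$ is real.

\smallskip
Aleksandrov \cite{A1}, \cite{A2} established the converse.

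\medskip\par\noindent{\bf Theorem A. }{\em Properties (i), (ii) and (iv)
together imply (1.1).}

\medskip
He also asked whether the supremum in (ii) may be replaced by the lower limit
at infinity. Sodin showed that it may not. This is the main result of
\cite{S}.

\medskip\par\noindent{\bf Theorem 1. }{\em Some non-constant function
$f\in\Sm$ has $\Re f=0$ a.e. on $\T$ and}
\begin{equation*}
\liminf_{t\to\infty}tm_f(t)=0\,.
\tag{1.3}
\end{equation*}

\medskip
By (iii), such a function is not of the form (1.1). The second result of
\cite{S} says that a lower limit does suffice once $m_f$ has been averaged.
It is stated there with an unspecified numerical constant in place of $3$.

\medskip\par\noindent{\bf Theorem 2. }{\em Suppose that $f$ has properties
(i) and (iv), and that
\[
L:=\liminf_{R\to\infty}R\int_R^\infty\frac{m_f(t)}{t}\,dt
\]
is finite. Then (1.1) holds with a real measure $\mu$ such that}
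\begin{equation*}
\|\mu\|\le\|\Re f\|_{L^1(\T)}+3L\,.
\tag{1.4}
\end{equation*}

\medskip
The example in \cite{S} is the universal covering map of a plane with
infinitely many slits. Its distribution is computed through harmonic measure,
and its membership in $\Sm$ is checked with the Green and Martin functions,
thin sets and Wiener's criterion. Our example is a product of polynomials. It
requires only the formula for $\sin N\theta$, one elementary integral and
Fatou's lemma. Theorem~2 is reduced in \cite{S} to Theorem~A, by means of
Titchmarsh's theorem and estimates of a logarithmic determinant. We obtain it
directly by composing $f$ with one subharmonic function. None of (ii), (iii)
or Theorem~A enters either proof. The origins of the two devices are
discussed in 4.3 and 4.4.

\bigskip\par\noindent{\bf \S 2. Proof of Theorem 1.}

\medskip\par\noindent
The map $\varphi(z)=i(1+z)/(1-z)$ sends $\T\setminus\{1\}$ onto $\R$ and
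carries $m$ to the measure $dx/\bigl(\pi(1+x^2)\bigr)$. In particular,
\begin{equation*}
m\{\z:\,|\varphi(\z)|>X\}\le 1/X\,,\qquad X>0\,.
\tag{2.1}
\end{equation*}
We shall take $f=iF\circ\varphi$, where $F$ is entire and real on $\R$, so
that $\Re f=0$ on $\T\setminus\{1\}$. To get (1.3), we make $|F|$ smaller
than $t_n$ on an interval around the origin whose length is much greater
than $t_n$.

\medskip
Let $N\ge3$ be odd. Then $\sin N\theta$ is a polynomial of degree $N$ in
$\sin\theta$ (up to sign, the Chebyshev polynomial), with the roots
$\sin(k\pi/N)$, $|k|<N/2$. Hence, for complex $\theta$,
\[
\frac{\sin N\theta}{N\sin\theta}=Q_N(N\sin\theta)\,,\qquad
Q_N(w):=\prod_{1\le k<N/2}\Bigl(1-\frac{w^2}{a_{k,N}^2}\Bigr)\,,
\]
where $a_{k,N}=N\sin(k\pi/N)\ge2k$. For real $\theta$, the number
$|\sin N\theta|$ exceeds neither $1$ nor $N|\sin\theta|$. Thus
\begin{equation*}
|Q_N(x)|\le\frac1{\max(1,|x|)}\,,\qquad -N\le x\le N\,.
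\tag{2.2}
\end{equation*}
For $x=N\cosh s$, $s\ge0$, the choice $\theta=\frac\pi2+is$ gives
$|Q_N(x)|\le\cosh Ns\le e^{Ns}\le(2x/N)^N$. Since $Q_N$ is even, these two
bounds show that for every $A>0$
\begin{equation*}
\int_\R\log^+\Bigl|Q_N\Bigl(\frac xA\Bigr)\Bigr|\,\frac{dx}{x^2}
\le\frac2A\int_N^\infty N\log\frac{2x}N\,\frac{dx}{x^2}
=\frac{2(1+\log2)}A<\frac4A\,.
\tag{2.3}
\end{equation*}
The point is that the last bound does not depend on $N$.

\medskip
We now define polynomials $P_n$, beginning with $P_0(w)=w$. Given $P_{n-1}$,
let $d_n$ be its degree and put $A_n=2^nd_n$. Choose $t_n\ge n$ so large that
\begin{equation*}
|P_{n-1}(x)|<t_n\max\bigl(1,|x|/A_n\bigr)^{d_n}\,,\qquad x\in\R\,.
\tag{2.4}
\end{equation*}
Then choose an odd integer $N_n>nt_n$, and set
\[
P_n(w)=P_{n-1}(w)\,Q_{N_n}(w/A_n)^{d_n}\,.
\]
The zeros of these factors satisfy
\[
\sum_n d_n\sum_k\frac1{(A_na_{k,N_n})^2}
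\le\sum_{n\ge1}2^{-n}\sum_{k\ge1}\frac1{4k^2}<\infty\,.
\]
Therefore the $P_n$ converge locally uniformly in $\C$ to an entire function
$F$. It is real on $\R$, and it is non-constant because $F'(0)=1$.

Let $x$ be real, $|x|\le N_nA_n$. By (2.2) and (2.4), $|P_n(x)|<t_n$. Also
$d_{n+1}=N_nd_n$, so for $j>n$ we have $A_j\ge A_{n+1}>|x|$, and (2.2) shows
that the $j$-th factor has modulus at most $1$ at $x$. Thus $|F(x)|<t_n$.
Now (2.1) gives
\begin{equation*}
m_f(t_n)\le\frac1{N_nA_n}<\frac1{nt_n}\,,
\tag{2.5}
\end{equation*}
and (1.3) follows.

\medskip
Finally, we verify that $f\in\Sm$. On $\R$, all the functions $\log|P_n|$,
and hence also $\log|F|$, are majorized by
\[
M(x)=\log^+|x|+\sum_{n\ge1}d_n\log^+\bigl|Q_{N_n}(x/A_n)\bigr|\,.
\]
Since $\sum d_n/A_n=1$, estimate (2.3) shows that $M$ is integrable against
$dx/(1+x^2)$. In other words, $M\circ\varphi\in L^1(\T)$. Each function
$f_n=iP_n\circ\varphi$ is a polynomial divided by a power of $1-z$. It
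satisfies (1.2), because polynomials do and because $\log|1-z|$ is the
Poisson integral of its boundary values. Fatou's lemma, applied to the
non-negative functions $M\circ\varphi-\log|f_n|$ on $\T$, yields
\[
\log|f(z)|=\lim_{n\to\infty}\log|f_n(z)|
\le\limsup_{n\to\infty}\mathcal P\bigl[\log|f_n|\bigr](z)
\le\mathcal P\bigl[\log|f|\bigr](z)
\]
for every $z\in\D$. \hfill$\Box$

\bigskip\par\noindent{\bf \S 3. Proof of Theorem 2.}

\medskip\par\noindent
Consider the continuous function
\[
U(w)=\max\bigl\{\min(|\Re w|,2),\ 3\log|w|\bigr\}\,,\qquad w\in\C\,.
\]
It equals $\max\{|\Re w|,3\log|w|\}$ for $|w|<2$, and $3\log|w|$ for
$|w|>e^{2/3}$. Since $e^{2/3}<2$, these two open sets cover the plane, so $U$
is subharmonic in $\C$. From the definition,
\begin{equation*}
U(w)-3\log^+|w|\le\min(|\Re w|,2)\,,\qquad w\in\C\,.
\tag{3.1}
\end{equation*}

Fix $R>0$, and put $h=3\,\mathcal P\bigl[\log^+|f/R|\bigr]$. By (1.2),
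$h\ge3\log^+|f/R|$ in $\D$. Hence, by (3.1), the subharmonic function
$v=U(f/R)-h$ is at most $2$ in $\D$, and its radial limits are at most
$|\Re f|/R$ a.e. on $\T$. The means of $v$ over the circles $|z|=r$ increase
with $r$, so by Fatou's lemma none of them exceeds $\|\Re f\|_{L^1(\T)}/R$.
The corresponding means of $h$ all equal
\[
h(0)=3\int_\T\log^+|f/R|\,dm=3\int_R^\infty\frac{m_f(t)}t\,dt\,.
\]
Adding, and multiplying by $R$, we find that for $0<r<1$
\begin{equation*}
R\int_\T U\Bigl(\frac{f(r\z)}R\Bigr)\,dm(\z)
\le\|\Re f\|_{L^1(\T)}+3R\int_R^\infty\frac{m_f(t)}t\,dt\,.
\tag{3.2}
\end{equation*}

Now keep $r$ fixed. We have $U(w)\ge|\Re w|$ for $|w|\le1$. So, as soon as
$R\ge\max_{|z|=r}|f(z)|$, the left side of (3.2) is at least the mean of
$|\Re f|$ over $|z|=r$. Passing to the lower limit as $R\to\infty$, we obtain
\[
\int_\T|\Re f(r\z)|\,dm(\z)\le\|\Re f\|_{L^1(\T)}+3L\,,\qquad 0<r<1\,.
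\]
A real harmonic function whose $L^1$ means are bounded by $K$ is the Poisson
integral of a real measure of norm at most $K$ \cite[Chapter~1]{Du}. Let $\mu$
be this measure for $\Re f$; it satisfies (1.4). The two sides of (1.1) then
differ by an imaginary constant, which vanishes because $f(0)$ is real.
\hfill$\Box$

\bigskip\par\noindent{\bf \S 4. Concluding remarks.}

\medskip\par\noindent{\bf 4.1 } The function $F$ of \S 2 is odd and has real
Taylor coefficients. So $f(0)=iF(i)$ is real, and the example satisfies (iv)
in full. Moreover, $N_n$ is chosen after $t_n$ and may be arbitrarily large.
By (2.5), we can therefore arrange that
$\liminf_{t\to\infty}m_f(t)/\psi(t)=0$ for any prescribed positive function
$\psi$. The slits in \cite{S} allow the same freedom.

\smallskip\par\noindent{\bf 4.2 } Since $L\le\sup_{t>0}tm_f(t)$, the argument
of \S 3 also proves Theorem~A. Once (1.1) is known, (iii) gives
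$L=\frac2\pi\|\mu_{\rm sing}\|$, whence
$\|\mu\|=\|\Re f\|_{L^1(\T)}+\frac\pi2L$. The best constant in (1.4) is thus
$\pi/2$.

\smallskip\par\noindent{\bf 4.3 } The plan of opening ever longer gaps in the
distribution of $|f|$, one at a time, comes from \cite{S}. Producing decay on
$\R$ by products of functions $\sin\varepsilon w/(\varepsilon w)$ is
classical; see Ingham \cite{I}. For the function $\sin w/w$, the growth along
the imaginary axis violates the half-plane version of (1.2). The polynomials
$Q_N$ serve as substitutes for it, and (2.3) measures the cost. Infinite
products of Chebyshev factors also appear in the recent work of Alpay and
Ivanisvili \cite{AI} on weighted polynomial approximation. Smirnov functions
with real boundary values are surveyed in \cite{GMR}, and the boundary
distributions of $H^p$ functions are characterized in \cite{FLZ}. No result
of these papers is used above.

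\smallskip\par\noindent{\bf 4.4 } Proving an inequality for conjugate
functions by composing with a well-chosen subharmonic function is a standard
method; see Pichorides \cite{P} and Ess\'en \cite{E}. It is also close in
spirit to \cite{S}. There one studies the means of $\log|1-\lambda f|$ for all
$\lambda\in\C$, whereas \S 3 uses a single function of logarithmic growth
that coincides with $|\Re w|$ near the origin.

\end{document}
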